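\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact solution of the one-dimensional overlap gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The \textbf{overlap gas} is a classical system of rods of unit length on the
real line. The rods may pass through one another, and each pair contributes
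to the energy the length of its intersection. If the left ends of the rods
lie at $x_1,\dots,x_n$, the energy is
\begin{align*}
H_n(x) &= \sum_{i<j} V(x_i-x_j) , & V(x) &= \max(1-|x|,0) .
\end{align*}
Fix an inverse temperature $\beta>0$ and an activity $z>0$. The canonical and
grand canonical partition functions for rods confined to $[0,L]$, where
$L\ge1$, are
\begin{align*}
Q_n(L) &= \int_{[0,L-1]^n} e^{-\beta H_n(x)} \, dx , &
\Xi(L) &= \sum_{n=0}^\infty \frac{z^n}{n!} \, Q_n(L) .
\end{align*}
The \textbf{pressure}, measured in units of the temperature, is the limit of
$L^{-1}\log\Xi(L)$ as $L\to\infty$.

The potential $V$, also called the triangular or linear ramp potential,
governs the fluctuations of the number of points in a moving window, and its
ground states have been studied from this point of view (Torquato and
Stillinger \cite{TS1}, \cite{TS2}). To our knowledge, the equation of state at
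positive temperature has not been determined. The classical exact solutions
on the line require either a hard core which restricts the interaction to
nearest neighbours (Tonks \cite{Tonks}, Takahashi \cite{Tak}), or a special
potential of infinite range (Kac \cite{Kac}, Lenard \cite{Len}; see the survey
of Fantoni \cite{Fan}). The first method applies to the ramp potential once a
sufficiently large hard core is added to it (Montero and Santos \cite{MoS},
Trav\v{e}nec and \v{S}amaj \cite{TrS}). Without the core, any number of
particles may interact at once. This is the usual obstacle to solving models
with bounded potentials, which have instead been studied by expansions,
approximate closures and simulation (Malijevsk\'y and Santos \cite{MaS},
Prestipino, Gazzillo and Tasinato \cite{PGT}).

In this paper, we solve the overlap gas at every temperature and activity.
The answer is expressed through the \textbf{barometric equation}
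\begin{equation} \label{baro}
\rho(y) = \beta z \exp\biggl( - \beta y - \int_0^\infty V(y-y')\rho(y')\,dy'
\biggr) , \quad y\ge0 ,
\end{equation}
which has a unique positive solution. Let $K$ be the trace class operator on
$L^2(0,\infty)$ with kernel $\rho(y)^{1/2}V(y-y')\rho(y')^{1/2}$. We prove
that, for some $\gamma>0$,
\begin{align} \label{main}
\Xi(L) &= \frac{e^{pL}}{\det(1+K)} \bigl( 1+O(e^{-\gamma L}) \bigr) , &
p &= \int_0^\infty \rho(y)\,dy = \frac{\rho(0)}{\beta} .
\end{align}
Thus $p$ is the pressure, and $1/\det(1+K)$ is the probability that a point
far from the walls is covered by no rod. The densities of particles and of
energy are obtained by solving one further equation, which is linear.

Equation \eqref{baro} is the mean-field equation for an atmosphere of the
same rods in a uniform gravitational field. Nevertheless, \eqref{main}
involves no approximation. The reason is an identity which exchanges
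temperature and gravity: for all $n$ and all $\beta,g>0$,
\begin{equation} \label{duality}
g^n \int_{[0,\infty)^n} e^{-\beta H_n(x)-g\sum x_i} \, dx =
\beta^n \int_{[0,\infty)^n} e^{-gH_n(y)-\beta\sum y_i} \, dy .
\end{equation}
The limit $g\to0$ is a thermodynamic limit on the left-hand side, and a
mean-field limit on the right. From \eqref{duality}, we also obtain every
Mayer coefficient as a sum over trees, and a formula for the canonical
partition function: if $Y_1,\dots,Y_n$ are independent exponential random
variables of mean $1/\beta$, then
\begin{equation} \label{finite}
Q_n(L) = \E \prod_{j=1}^n \biggl( L - \sum_{i=1}^n V(Y_i-Y_j) \biggr) , \quad
L\ge n .
\end{equation}
As $\beta\to\infty$, this becomes the formula $(L-n)^n$ of Tonks. In the
appendix, we show that \eqref{baro} is a symmetry reduction of the Toda
lattice.

The identity \eqref{duality} is implicit in the work of Cavey \cite{Cav} on
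the Hilbert scheme of $n$ points in $\C^2$. Building on theorems of Haiman,
he shows that the Newton-Okounkov body of this variety is the polyhedron
$$
0\le x_1\le\dots\le x_n , \qquad h_j \ge \sum_{i<j} V(x_j-x_i) ,
$$
and that it projects to the Duistermaat-Heckman measure. Up to a symmetric
factor, the left-hand side of \eqref{duality} is the Laplace transform of
this measure, and the symmetry comes from exchanging the two coordinates of
$\C^2$; see also \cite{Cav2}. Our proof of \eqref{duality} is independent of
this, and uses only the residue theorem. The formulas \eqref{main} and
\eqref{finite} appear to be new.

\section{Anisotropic Young diagrams}

In this section, we collect the facts about Young diagrams which are needed
for the proof of \eqref{duality}. The constructions are those of Kerov
\cite{Ker}, taken at a negative value of his anisotropy parameter; the same
rational functions occur in the contour integrals of Moore, Nekrasov and
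Shatashvili \cite{MNS}. We include the proofs, which are short.

Let $\N=\{0,1,2,\dots\}$. A \textbf{diagram} is a finite subset
$\lambda\subset\N^2$ which is closed under decreasing either coordinate. Its
elements are called boxes. We write $\mu\nearrow\lambda$ if $\mu$ and
$\lambda$ are diagrams and $\lambda$ is obtained by adding one box $s$ to
$\mu$. In this case, we also write $\lambda=\mu+s$, and say that $s$ is
\textbf{addable} for $\mu$ and \textbf{removable} for $\lambda$.

Fix positive numbers $\beta$ and $g$ with irrational ratio. The
\textbf{content} of $s=(i,j)$ is $c(s)=i\beta+jg$; distinct lattice points
have distinct contents. Let $c(\lambda)=\sum_{s\in\lambda}c(s)$, and introduce
the rational functions
\begin{align*}
S(u) &= \frac{u(u-\beta-g)}{(u-\beta)(u-g)} , &
G_\lambda(\xi) &= \frac{1}{\xi} \prod_{s\in\lambda} S(\xi-c(s)) .
\end{align*}
We have $S(\beta+g-u)=S(u)$. Since $1/S(u)=1+\beta gu^{-2}+O(u^{-3})$ at
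infinity, we also have
\begin{equation} \label{infinity}
\frac{1}{G_\lambda(\xi)} = \xi + \frac{\beta g|\lambda|}{\xi} + O(\xi^{-2}) .
\end{equation}

\begin{lemma} \label{corners}
The poles of $G_\lambda$ are the points $c(s)$, where $s$ is addable for
$\lambda$. Its zeros in $\C$ are the points $c(s)+\beta+g$, where $s$ is
removable for $\lambda$. All of these are simple.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $\lambda$ on $\mathbb{Z}^2$.
Every zero or pole has the form $i\beta+jg$ with $(i,j)\in\N^2$, and the order
of $G_\lambda$ at this point is
$$
\chi(i,j) + \chi(i-1,j-1) - \chi(i-1,j) - \chi(i,j-1) -
\delta_{i,0}\delta_{j,0} .
$$
This equals $-1$ if $(i,j)$ is addable, $1$ if $(i-1,j-1)$ is removable, and
$0$ otherwise.
\end{proof}

If $\lambda=\mu+s$, the lemma allows us to define the nonzero numbers
\begin{align*}
\alpha(\mu,\lambda) &= \res_{\xi=c(s)} G_\mu(\xi) , &
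\kappa(\mu,\lambda) &= \res_{\xi=c(s)+\beta+g} \frac{1}{G_\lambda(\xi)} .
\end{align*}
Up to normalization, these are the transition and cotransition weights of
Kerov.

\begin{lemma} \label{weight}
There is a unique function $w$ on diagrams such that $w(\emptyset)=1$ and
\begin{equation} \label{balance}
w(\lambda)\kappa(\mu,\lambda) = w(\mu)\alpha(\mu,\lambda)
\end{equation}
whenever $\mu\nearrow\lambda$.
\end{lemma}
\begin{proof}
We argue by induction on $|\lambda|$. Each removable box of $\lambda$
prescribes a value of $w(\lambda)$, and we must show that distinct removable
boxes $s$ and $t$ prescribe the same value. Let
$\nu=\lambda\setminus\{s,t\}$ and $u=c(s)-c(t)$. The vector $s-t$ has one
positive and one negative coordinate, so $S(u)$ and $S(-u)$ are finite and
nonzero. By the definition of $G_\lambda$,
\begin{align*}
\alpha(\nu+t,\lambda) &= S(u) \, \alpha(\nu,\nu+s) , &
\kappa(\nu+t,\lambda) &= \frac{\kappa(\nu,\nu+s)}{S(u+\beta+g)} =
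\frac{\kappa(\nu,\nu+s)}{S(-u)} .
\end{align*}
The value prescribed by $s$ is therefore
$$
w(\nu) \, \frac{\alpha(\nu,\nu+t)}{\kappa(\nu,\nu+t)} \,
\frac{\alpha(\nu,\nu+s)}{\kappa(\nu,\nu+s)} \, S(u)S(-u) ,
$$
which is symmetric in $s$ and $t$.
\end{proof}

The function $S$ is symmetric in $\beta$ and $g$. It follows that
$c(\lambda)$ and $w(\lambda)$ are unchanged if we exchange $\beta$ with $g$
and at the same time transpose $\lambda$. We will not need an explicit
formula for $w$.

\section{The overlap gas in a gravitational field}

In order to calculate the left-hand side of \eqref{duality} by recursion, we
allow some additional rods to protrude from the floor.

\begin{definition}
Let $n,k\ge0$ and $1\ge r_1\ge\dots\ge r_k\ge0$. For $x\in[0,\infty)^n$, let
$N(t)$ be the number of the intervals
$$
[0,r_1],\dots,[0,r_k],[x_1,x_1+1],\dots,[x_n,x_n+1]
$$
which contain $t$. The \textbf{partition function with boundary condition}
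$r$ is
$$
\Psi_{n,k}(r) = \frac{1}{n!} \int_{[0,\infty)^n} \exp\biggl( - g\sum_{i=1}^n
x_i - \beta \int_0^\infty \binom{N(t)}{2} dt \biggr) dx .
$$
\end{definition}

The integral of $\binom{N(t)}{2}$ is the sum of the lengths of the pairwise
intersections of the intervals; for $k=0$, it equals $H_n(x)$. Set
$\Psi_{-1,k}=0$ and
$$
E_{n,k} = gn + \beta\binom{k}{2} ,
$$
and write $r-t$ for $(r_1-t,\dots,r_k-t)$. The following recursion is a
continuous analogue of the one used by Elias and Hogancamp \cite{EH} to
calculate the homology of torus links.

\begin{lemma} \label{recursion}
We have $\Psi_{0,0}=1$, and $gn\Psi_{n,0}=\Psi_{n-1,1}(1)$ for $n>0$. For
$k>0$,
\begin{equation} \label{rec}
\begin{split}
\Psi_{n,k}(r) &= e^{-E_{n,k}r_k} \, \Psi_{n,k-1}(r_1-r_k,\dots,r_{k-1}-r_k) \\
&\qquad + \int_0^{r_k} e^{-E_{n,k}t} \, \Psi_{n-1,k+1}(1,r-t) \, dt .
\end{split}
\end{equation}
These equations determine the functions $\Psi_{n,k}$.
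\end{lemma}
\begin{proof}
Suppose that $k>0$. On the region where all $x_i$ exceed $r_k$, we have $N=k$
on $[0,r_k]$. Moving the origin to $r_k$ gives the first term of \eqref{rec}.

On the complementary region, let $t\le r_k$ be the smallest of the $x_i$.
There are $n$ choices for the index at which it is attained, and $N=k$ on
$[0,t)$. When the origin is moved to $t$, the integrand acquires the factor
$e^{-E_{n,k}t}$, and the lowest rod becomes a new boundary interval $[0,1]$.
This gives the second term.

If $k=0$ and $n>0$, only the second case occurs, and $t$ ranges over
$[0,\infty)$. The last assertion follows by induction on $2n+k$.
\end{proof}

We solve this recursion by nested contour integrals, of the kind used for the
delta Bose gas by Heckman and Opdam \cite{HO} and Borodin and Corwin
\cite{BC}. Assume that $\beta/g$ is irrational, and let $B(u)=u/(u-\beta)$.
Given a diagram $\lambda$ and a function $f(\xi_1,\dots,\xi_k)$, write
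$$
\langle f \rangle_{\lambda,r} = \oint\cdots\oint f(\xi) \prod_{i<j}
B(\xi_j-\xi_i) \prod_{j=1}^k G_\lambda(\xi_j) \, e^{-r_j\xi_j} \,
\frac{d\xi_j}{2\pi\sqrt{-1}} ,
$$
where $\xi_j$ runs over the circle $|\xi_j|=(|\lambda|+j)(\beta+g)$. By Lemma
\ref{corners}, each of these circles encloses all of the finite zeros and the
poles of $G_\lambda$. Let $\phi_{\lambda,k}(r)=\langle1\rangle_{\lambda,r}$;
in particular, $\phi_{\lambda,0}=1$. Finally, let
\begin{align*}
D &= \sum_{j=1}^k \frac{\p}{\p r_j} , &
P(\eta) &= \prod_{j=1}^k \frac{1}{B(\eta-\xi_j)} = \prod_{j=1}^k \biggl( 1 -
\frac{\beta}{\eta-\xi_j} \biggr) .
\end{align*}

\begin{lemma} \label{contour}
The following identities hold, where $s$ denotes the box of $\lambda$ which
does not lie in $\mu$, and $k>0$ in the first of them:
\begin{subequations}
\begin{align}
\phi_{\lambda,k}(r_1,\dots,r_{k-1},0) &=
\phi_{\lambda,k-1}(r_1,\dots,r_{k-1}) , \label{ca} \\
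\phi_{\mu,k+1}(1,r) &= \sum_{\lambda:\,\mu\nearrow\lambda}
\alpha(\mu,\lambda) \, e^{-c(s)} \, \langle P(c(s)+\beta+g)
\rangle_{\lambda,r} , \label{cb} \\
\beta \, (D+E_{|\lambda|,k}) \, \phi_{\lambda,k}(r) &=
\sum_{\mu:\,\mu\nearrow\lambda} \kappa(\mu,\lambda) \, \langle
P(c(s)+\beta+g) \rangle_{\lambda,r} . \label{cc}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
If $r_k=0$, the factors of the integrand which involve $\xi_k$ form a
rational function with all of its poles inside the contour. This function is
$\xi_k^{-1}+O(\xi_k^{-2})$ at infinity, and \eqref{ca} follows.

To prove \eqref{cb}, label the variables $\xi_0,\dots,\xi_k$, and integrate
over $\xi_0$ first. The poles $\xi_0=\xi_j-\beta$ lie outside the contour, so
only the poles $c(s)$ of $G_\mu$ contribute. The remaining contours are those
attached to $\lambda=\mu+s$. Since $B(u)/S(u)=1/B(\beta+g-u)$, we have
$$
B(\xi_j-c(s)) \, G_\mu(\xi_j) =
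\frac{G_\lambda(\xi_j)}{B(c(s)+\beta+g-\xi_j)} ,
$$
and \eqref{cb} follows.

To prove \eqref{cc}, we apply the residue theorem to the rational function
$P(\eta)/G_\lambda(\eta)$. At infinity,
$$
P(\eta) = 1 - \frac{k\beta}{\eta} + \frac{1}{\eta^2} \biggl(
\beta^2\binom{k}{2} - \beta\sum_{j=1}^k \xi_j \biggr) + O(\eta^{-3}) .
$$
Combining this with \eqref{infinity} and Lemma \ref{corners}, we see that
\begin{multline*}
\beta \biggl( E_{|\lambda|,k} - \sum_{j=1}^k \xi_j \biggr) =
\sum_{\mu:\,\mu\nearrow\lambda} \kappa(\mu,\lambda) \, P(c(s)+\beta+g) \\
- \beta \sum_{j=1}^k \frac{1}{G_\lambda(\xi_j)} \prod_{i\ne j}
\frac{1}{B(\xi_j-\xi_i)} .
\end{multline*}
Apply $\langle\,\cdot\,\rangle_{\lambda,r}$ to this equation. The left-hand
side becomes the left-hand side of \eqref{cc}. In the $j$th term of the last
sum, the factors of the integrand which involve $\xi_j$ reduce to
$$
e^{-r_j\xi_j} \prod_{i>j} \frac{B(\xi_i-\xi_j)}{B(\xi_j-\xi_i)} =
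e^{-r_j\xi_j} \prod_{i>j} \frac{\xi_i-\xi_j+\beta}{\xi_i-\xi_j-\beta} .
$$
This is holomorphic inside the contour of $\xi_j$, so the term integrates to
zero.
\end{proof}

\begin{theorem} \label{gravity}
If $\beta/g$ is irrational, then
$$
\Psi_{n,k}(r) = \beta^n \sum_{|\lambda|=n} w(\lambda) \, e^{-c(\lambda)} \,
\phi_{\lambda,k}(r) .
$$
The identity \eqref{duality} holds for all $\beta,g>0$.
\end{theorem}
\begin{proof}
Denote the right-hand side by $\Phi_{n,k}(r)$, and set $\Phi_{-1,k}=0$. Using
\eqref{cc}, \eqref{balance} and \eqref{cb} in turn, we have
\begin{align*}
(D+E_{n,k})\Phi_{n,k}(r) &= \beta^{n-1} \sum_{|\lambda|=n} \,
\sum_{\mu:\,\mu\nearrow\lambda} w(\lambda)\kappa(\mu,\lambda) \,
e^{-c(\lambda)} \langle P(c(s)+\beta+g) \rangle_{\lambda,r} \\
&= \beta^{n-1} \sum_{|\mu|=n-1} w(\mu) e^{-c(\mu)}
\sum_{\lambda:\,\mu\nearrow\lambda} \alpha(\mu,\lambda) \, e^{-c(s)} \langle
P(c(s)+\beta+g) \rangle_{\lambda,r} \\
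&= \Phi_{n-1,k+1}(1,r) .
\end{align*}
For $k=0$, this says that $gn\Phi_{n,0}=\Phi_{n-1,1}(1)$. For $k>0$, it says
that
$$
\frac{d}{dt} \Bigl( e^{-E_{n,k}t} \, \Phi_{n,k}(r-t) \Bigr) = -
e^{-E_{n,k}t} \, \Phi_{n-1,k+1}(1,r-t) .
$$
Integrating over $0\le t\le r_k$ and applying \eqref{ca}, we see that the
functions $\Phi_{n,k}$ satisfy \eqref{rec}. Since $\Phi_{0,0}=1$, Lemma
\ref{recursion} shows that $\Phi_{n,k}=\Psi_{n,k}$.

In particular, the left-hand side of \eqref{duality} equals
$$
n! \, g^n \, \Psi_{n,0} = n! \, (\beta g)^n \sum_{|\lambda|=n} w(\lambda) \,
e^{-c(\lambda)} .
$$
On transposing the diagrams, we see that this is symmetric in $\beta$ and
$g$. The case in which $\beta/g$ is rational follows by continuity.
\end{proof}

For example, when $n=2$, both sides of \eqref{duality} equal
$(ge^{-\beta}-\beta e^{-g})/(g-\beta)$.

\section{The barometric equation}

In this section, we study \eqref{baro} without reference to the gas.
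Functions on $[0,\infty)$ are extended by zero to $\R$ before they are
convolved with $V$. With the notation $\zeta(y)=\beta ze^{-\beta y}$, the
equation reads
$$
\rho = \zeta e^{-V*\rho} .
$$
Note that $\int\zeta=z$, and that any nonnegative solution satisfies
$0<\rho\le\zeta$. The kernel $V$ is positive definite: for every real
integrable function $f$,
\begin{equation} \label{pd}
\int f \, (V*f) \, dy = \int_\R \biggl( \int_{t-1}^t f(y)\,dy \biggr)^2 dt \ge
0 .
\end{equation}

\begin{proposition} \label{exist}
For all $z,\beta>0$, the barometric equation has a unique nonnegative
solution $\rho$. The operator $K$ is positive and of trace class, with trace
$\int\rho$. The integral $\int\rho$ is a real analytic function of
$(z,\beta)$, and $\det(1+K)$ is a real analytic function of $z$.
\end{proposition}
\begin{proof}
Let $C_0$ be the Banach space of continuous functions on $[0,\infty)$ which
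vanish at infinity. Under the substitution $\rho=\zeta e^{-u}$, solutions
correspond to fixed points in $C_0$ of the map
$$
F(u) = V*(\zeta e^{-u}) .
$$
This map is continuous, and preserves the closed convex set $\{0\le u\le
V*\zeta\}$. The image of this set consists of functions with Lipschitz
constant at most $z$, dominated by $V*\zeta\in C_0$, and so it is relatively
compact. Schauder's theorem provides a fixed point.

If $\rho_1$ and $\rho_2$ are two solutions, then by \eqref{pd},
$$
\int (\rho_1-\rho_2)(\log\rho_1-\log\rho_2) \, dy = - \int (\rho_1-\rho_2) \,
V*(\rho_1-\rho_2) \, dy \le 0 .
$$
The integrand on the left is nonnegative, hence $\rho_1=\rho_2$.

The map $u-F(u)$ is analytic in $(u,z,\beta)$. At the solution, its derivative
with respect to $u$ is $h\mapsto h+V*(\rho h)$, a compact perturbation of the
identity. If $h$ lies in the kernel, then multiplying by $\rho h$ and applying
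\eqref{pd}, we find that $\int\rho h^2\le0$, so that $h=0$. The derivative is
thus invertible. By the implicit function theorem and uniqueness, $u$ depends
analytically on $(z,\beta)$, and so does $\int\rho$.

We have $K=MM^*$, where $M$ is the operator with kernel
$\rho(y)^{1/2}1_{[y,y+1]}(t)$. The square of the Hilbert-Schmidt norm of $M$
is $\int\rho$, which proves the assertion about the trace. Finally,
$K=ze^{-u/2}K_0e^{-u/2}$, where $K_0$ is a trace class operator independent of
$z$. It follows that $K$ is analytic in $z$ for the trace norm, and hence that
$\det(1+K)$ is analytic.
\end{proof}

From now on, $p=p(z,\beta)$ denotes the integral $\int\rho$. It will be
identified with the pressure in Section \ref{limit}.

We next expand $p$ and $\det(1+K)$ in powers of $z$. Let $\mathcal{T}_n$ be
the set of trees with vertex set $[n]=\{1,\dots,n\}$. Let $\mathcal{U}_n$ be
the set of maps $f:[n]\to[n]$ without fixed points such that the edges
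$\{j,f(j)\}$ form a connected graph. Define
\begin{align*}
V_T(y) &= \prod_{\{i,j\}\in T} V(y_i-y_j) , &
A_n &= \sum_{T\in\mathcal{T}_n} \E \, V_T(Y) , \\
V_f(y) &= \prod_{j=1}^n V(y_j-y_{f(j)}) , &
C_n &= \sum_{f\in\mathcal{U}_n} \E \, V_f(Y) ,
\end{align*}
where $n>0$ and the $Y_j$ are independent, with density $\beta e^{-\beta y}$
on $[0,\infty)$.

\begin{proposition} \label{trees}
If $0<z<1/e$, then
\begin{align*}
p &= \sum_{n=1}^\infty \frac{(-1)^{n-1}A_n}{(n-1)!} \, z^n , &
\log\det(1+K) - p &= \sum_{n=1}^\infty \frac{(-1)^{n-1}C_n}{n!} \, z^n .
\end{align*}
\end{proposition}
\begin{proof}
We have $0\le V\le1$, $|\mathcal{T}_n|=n^{n-2}$ and $|\mathcal{U}_n|\le n^n$,
so that all of the series below converge absolutely. Consider the sum over
trees rooted at the vertex $1$,
\begin{equation} \label{rooted}
\tilde\rho(y_1) = \sum_{n=1}^\infty \frac{(-1)^{n-1}}{(n-1)!}
\sum_{T\in\mathcal{T}_n} \int V_T(y) \, \zeta(y_1)\cdots\zeta(y_n) \,
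dy_2\cdots dy_n .
\end{equation}
Deleting the root leaves an unordered collection of rooted trees, which shows
that $\tilde\rho=\zeta\exp(-V*\tilde\rho)$. Thus $\tilde\rho$ is positive, and
equals $\rho$ by uniqueness. The first formula follows on integrating over
$y_1$.

An element of $\mathcal{U}_n$ is an oriented cycle of $m\ge2$ rooted trees.
Summing over each of these trees by means of \eqref{rooted}, we obtain
$$
\sum_{n=1}^\infty \frac{(-z)^nC_n}{n!} = \sum_{m=2}^\infty \frac{(-1)^m}{m}
\tr K^m = \tr K - \log\det(1+K) .
$$
The last step is justified because $\|K\|\le\tr K=p\le z<1$.
\end{proof}

The derivatives of $p$ are governed by the linear equation
\begin{equation} \label{linear}
\sigma = \rho \, (1-V*\sigma) , \quad y\ge0 .
\end{equation}
The proof of the next lemma is the familiar maximum principle of potential
theory for convex kernels; compare Gatheral, Schied and Slynko \cite{GSS}.

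\begin{lemma}
Equation \eqref{linear} has a unique integrable solution $\sigma$. It
satisfies $0\le\sigma\le\rho$ and $V*\sigma\le1$.
\end{lemma}
\begin{proof}
The difference of two solutions has the form $\rho h$, where $h+V*(\rho
h)=0$, and we have seen that this forces $h=0$.

Apply Schauder's theorem, as above, to the map $u\mapsto
V*(\rho\max(1-u,0))$ on the set $\{0\le u\le V*\rho\}$. We obtain a function
$\sigma$ with $0\le\sigma\le\rho$ and $\sigma=\rho\max(1-V*\sigma,0)$. Regard
$u=V*\sigma$ as a function on all of $\R$. It is continuous, tends to $0$ at
$\pm\infty$, and satisfies
$$
u''(y) = \sigma(y+1) - 2\sigma(y) + \sigma(y-1)
$$
in the sense of distributions. A component of the set $\{u>1\}$ would be a
bounded interval on which $\sigma$ vanishes. The function $u$ would then be
convex on this interval, and equal to $1$ at its ends, which is impossible.
Thus $u\le1$, and $\sigma$ solves \eqref{linear}.
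\end{proof}

If $\tau\ge0$ is an integrable function on $[0,\infty)$ with $V*\tau\le1$,
define
$$
\CF_{z,\beta}(\tau) = \int_0^\infty \tau \biggl( 1 + \log \frac{\zeta \,
(1-V*\tau)}{\tau} \biggr) dy \in [-\infty,\infty) ,
$$
where the integrand is taken to be $0$ at the zeros of $\tau$. The following
proposition allows $p$ to be bounded from both sides by trial functions.

\begin{proposition} \label{variational}
We have
$$
p = \max_\tau \CF_{z,\beta}(\tau) = \min \biggl\{ \int_0^\infty \varrho\,dy
\biggm| \varrho\in L^1(0,\infty) , \ \varrho\ge\zeta e^{-V*\varrho} \biggr\} ,
$$
and the maximum is attained at $\sigma$. Furthermore,
\begin{align} \label{derivatives}
z\frac{\p p}{\p z} &= \int_0^\infty \sigma(y)\,dy , &
-\frac{\p p}{\p\beta} &= \int_0^\infty \bigl( y-\beta^{-1} \bigr)
\sigma(y)\,dy .
\end{align}
\end{proposition}
\begin{proof}
Let $\tau$ and $\varrho$ be admissible. We have $\zeta\le\varrho
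e^{V*\varrho}$, and $\tau(1+\log(a/\tau))\le a$ for all $a\ge0$. It follows
that
$$
\CF_{z,\beta}(\tau) \le \int \bigl( \varrho\,(1-V*\tau) + \tau \, V*\varrho
\bigr) dy = \int \varrho \, dy .
$$
By \eqref{baro} and \eqref{linear}, equality holds when $\tau=\sigma$ and
$\varrho=\rho$. This proves the first assertion.

Keeping $\sigma$ fixed and varying the parameters, we see that
$$
p(z',\beta') \ge \CF_{z',\beta'}(\sigma) = p(z,\beta) + \log\Bigl(
\frac{z'\beta'}{z\beta} \Bigr) \int\sigma\,dy - (\beta'-\beta) \int
y\sigma\,dy ,
$$
with equality at $(z',\beta')=(z,\beta)$. Both sides are differentiable, so
their derivatives agree at this point.
\end{proof}

\section{The limit of vanishing gravity}

We now extract the Mayer expansion of the overlap gas from \eqref{duality}.
The appearance of trees in this limit is similar to the way in which they
arise in the Nekrasov-Shatashvili limit of instanton sums (Nekrasov and
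Shatashvili \cite{NS}, Meneghelli and Yang \cite{MY}).

The \textbf{Ursell function} is the sum over connected graphs $\Gamma$ with
vertex set $[n]$,
$$
U_n^\beta(x) = \sum_\Gamma \prod_{\{i,j\}\in\Gamma} \bigl( e^{-\beta
V(x_i-x_j)} - 1 \bigr) .
$$
For any finite measure $\omega$ on $\R$, the decomposition of a graph into
its components gives the identity of formal power series (Ruelle
\cite{Rue}, Chapter 4)
\begin{equation} \label{mayer}
\log \sum_{n=0}^\infty \frac{z^n}{n!} \int e^{-\beta H_n} \, d\omega^n =
\sum_{n=1}^\infty \frac{z^n}{n!} \int U_n^\beta \, d\omega^n .
\end{equation}

Let $X_n=\{x\in\R^n\mid\min x_i=0\}$, with Lebesgue measure on each of its $n$
faces. Translation identifies $X_n\times[0,\infty)$ with $[0,\infty)^n$ as a
measure space. The function $U_n^\beta$ is bounded and translation invariant,
and it vanishes at the points of $X_n$ where $\max x_i>n-1$. Define the
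\textbf{Mayer coefficients} $b_n$ and the \textbf{boundary coefficients} $d_n$
by
\begin{align*}
b_n &= \frac{1}{n!} \int_{X_n} U_n^\beta(x) \, dx , &
d_n &= \frac{1}{n!} \int_{X_n} U_n^\beta(x) \max_i x_i \, dx .
\end{align*}
We have
\begin{equation} \label{box}
\int_{[0,\ell]^n} U_n^\beta(x)\,dx = n! \, (\ell b_n-d_n) , \quad \ell\ge n-1 .
\end{equation}

\begin{theorem} \label{coefficients}
For all $n>0$,
\begin{align*}
b_n &= \frac{(-1)^{n-1}A_n}{(n-1)!} , & d_n &= \frac{(-1)^{n-1}C_n}{n!} .
\end{align*}
\end{theorem}
\begin{proof}
Applying \eqref{mayer} to both sides of \eqref{duality}, we obtain
\begin{equation} \label{connected}
g^n \int_{[0,\infty)^n} U_n^\beta(x) \, e^{-g\sum x_i} \, dx = \E \, U_n^g(Y) .
\end{equation}
We compare the two leading terms of each side as $g\to0$.

The reflection $x_j\mapsto\max_ix_i-x_j$ of $X_n$ preserves both the measure
and $U_n^\beta$, hence
$$
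\int_{X_n} U_n^\beta(x) \sum_{j=1}^n x_j \, dx = \frac{n}{2} \, n! \, d_n .
$$
On integrating over translations, the left-hand side of \eqref{connected}
becomes
$$
\frac{g^{n-1}}{n} \int_{X_n} U_n^\beta(x) \, e^{-g\sum x_i} \, dx = (n-1)! \,
b_n \, g^{n-1} - \half \, n! \, d_n \, g^n + O(g^{n+1}) .
$$

On the right-hand side, substitute $e^{-gV}-1=-gV+\half g^2V^2+O(g^3)$ for
each edge. The terms of order $g^{n-1}$ come from trees. Those of order $g^n$
come from connected graphs with exactly one cycle, counted with weight $1$,
and from trees with one edge doubled, counted with weight $\half$. Orient the
cycle or the doubled edge, and direct every other edge towards it. A graph of
the first kind gives rise in this way to two elements of $\mathcal{U}_n$, and
a graph of the second kind to one; each element of $\mathcal{U}_n$ arises
exactly once. It follows that
$$
\E \, U_n^g(Y) = (-g)^{n-1} A_n + \half (-g)^n C_n + O(g^{n+1}) ,
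$$
and the theorem follows.
\end{proof}

Let us work out the first few coefficients. We have $b_1=1$,
$b_2=(1-e^{-\beta})/\beta-1$, and
$$
b_3 = \tfrac{3}{2} \beta^3 \int_0^\infty e^{-\beta y} \biggl( \int_0^\infty
V(y-y') \, e^{-\beta y'} dy' \biggr)^2 dy = \half\beta^2 -
\tfrac{17}{40}\beta^3 + O(\beta^4) .
$$
For comparison, in the definition of $b_3$ the three paths contribute
$\half\beta^2-\tfrac13\beta^3+O(\beta^4)$, and the triangle contributes
$-\tfrac{11}{120}\beta^3+O(\beta^4)$.

\begin{corollary}
The formula \eqref{finite} holds for $L\ge n$.
\end{corollary}
\begin{proof}
Let $\ell=L-1$. Since $V(0)=1$, the $j$th factor in \eqref{finite} equals
$\ell-\sum_{i\ne j}V(Y_i-Y_j)$. Expanding the product, we obtain a sum over
partially defined maps from $[n]$ to itself without fixed points. A connected
component of such a map, with $m$ vertices, is either a rooted tree $T$, of
weight $(-1)^{m-1}\ell V_T$, or a copy of an element $f$ of $\mathcal{U}_m$,
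of weight $(-1)^mV_f$. The weights of distinct components are independent
random variables. Thus the expectation is a sum over set partitions of $[n]$,
in which a block of size $m$ has weight
$$
(-1)^{m-1} \ell \, mA_m + (-1)^m C_m = m! \, (\ell b_m-d_m) .
$$
By \eqref{mayer} and \eqref{box}, this sum is $Q_n(L)$.
\end{proof}

\begin{corollary}
The radius of convergence of the Mayer series $\sum b_nz^n$ is the supremum
of those $t>0$ for which there is an integrable function $\varrho$ on
$[0,\infty)$ such that
$$
\varrho \ge \beta t \, e^{-\beta y+V*\varrho} .
$$
\end{corollary}
\begin{proof}
Let $\varrho_0=0$ and $\varrho_{j+1}=\beta te^{-\beta y+V*\varrho_j}$. Then
$-\varrho_j$ is the part of the series \eqref{rooted}, at $z=-t$, which comes
from trees of height less than $j$. Hence $\varrho_j$ increases to a function
with integral $\sum|b_n|t^n$. If this sum is finite, the limit satisfies the
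stated inequality, with equality. Conversely, any solution of the inequality
dominates every $\varrho_j$, by induction.
\end{proof}

\section{The thermodynamic limit of the overlap gas} \label{limit}

The results of the last section concern power series in $z$. To reach all
activities, we use the theorem of Jentzsch, in the following form (Schaefer
\cite{Sch}, Chapter V, Sections 5 and 6). If a Hilbert-Schmidt operator on the
$L^2$ space of a finite measure has a strictly positive kernel, then its
spectral radius is positive and is an algebraically simple eigenvalue, and the
rest of the spectrum lies in a disc of smaller radius.

\begin{theorem} \label{Main}
For all $z,\beta>0$, there is a constant $\gamma>0$ such that, as
$L\to\infty$,
$$
\Xi(L) = \frac{e^{pL}}{\det(1+K)} \bigl( 1+O(e^{-\gamma L}) \bigr) .
$$
In particular, the pressure of the overlap gas is $p=\int_0^\infty\rho\,dy$.
\end{theorem}
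\begin{proof}
Let $\CC$ be the disjoint union of the cubes $[0,1]^n$, $n\ge0$, with the
measure $dx/n!$ on the $n$th cube; its total mass is $e$. For $x$ in the $n$th
cube, write $|x|=n$ and $H(x)=H_n(x)$. For $z\in\C$, define the
\textbf{transfer operator} $\TT_z$ on $L^2(\CC)$ by the kernel
$$
\TT_z(x,x') = z^{|x'|} \exp\biggl( - \beta H(x') - \beta \sum_{i,j}
V(x'_j+1-x_i) \biggr) .
$$
The coefficient of $z^n$ has Hilbert-Schmidt norm at most $(e/n!)^{1/2}$, so
$\TT_z$ is an entire function of $z$ with values in the Hilbert-Schmidt
operators. For $0\le\theta<1$, define a linear form on $L^2(\CC)$ by
$$
I_{z,\theta}(f) = \sum_{n=0}^\infty \frac{z^n}{n!} \int_{[1-\theta,1]^n}
e^{-\beta H_n(x)} f(x) \, dx .
$$
It is entire in $z$, and has norm at most $e^{|z|^2/2}$.

Write $L-1=m+\theta$ with $m\in\N$, and divide $[0,L-1]$ into an interval of
length $\theta$ followed by $m$ intervals of length $1$. Points interact only
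if they lie in the same or in adjacent intervals, hence
$$
\Xi(L) = I_{z,\theta}(\TT_z^m1) .
$$

For $z>0$, the theorem of Jentzsch applies to $\TT_z$. Its conclusion also
holds for $z=0$, since $\TT_0$ is a projection of rank one. By the analytic
perturbation theory of an isolated simple eigenvalue, every point of
$[0,\infty)$ has a complex neighbourhood on which the dominant eigenvalue
$\Lambda(z)$ and its spectral projection $\Pi_z$ are holomorphic, and on which
$$
\Lambda(z)^{-m} \, \TT_z^m = \Pi_z + O(e^{-\gamma m})
$$
uniformly, for some $\gamma>0$. Setting $a_\theta(z)=I_{z,\theta}(\Pi_z1)$, we
obtain
\begin{equation} \label{asymptotic}
\Xi(L) = \Lambda(z)^m \bigl( a_\theta(z) + O(e^{-\gamma m}) \bigr) ,
\end{equation}
uniformly in $\theta$ and in $z$ in this neighbourhood.

We have $\Lambda(0)=a_\theta(0)=1$. Fix $\theta$, and let $m\to\infty$. By
\eqref{asymptotic}, the functions $\log\Xi(L)-m\log\Lambda(z)$ converge to
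$\log a_\theta(z)$ uniformly on a disc around $z=0$, and therefore their
Taylor coefficients converge. By \eqref{mayer} and \eqref{box}, the
coefficient of $z^n$ in $\log\Xi(L)$ equals $(m+\theta)b_n-d_n$ as soon as
$m\ge n-1$. It follows that, near $z=0$,
\begin{align*}
\log\Lambda(z) &= \sum_{n=1}^\infty b_nz^n , &
\log a_\theta(z) &= \sum_{n=1}^\infty (\theta b_n-d_n)z^n .
\end{align*}
Theorem \ref{coefficients} and Proposition \ref{trees} now show that
\begin{align*}
\Lambda(z) &= e^p , & a_\theta(z) &= \frac{e^{(\theta+1)p}}{\det(1+K)}
\end{align*}
for small positive $z$. The left-hand sides of these equations are real
analytic on $(0,\infty)$, and by Proposition \ref{exist}, so are the
right-hand sides. The equations therefore hold for all $z>0$, and the theorem
follows on substituting them into \eqref{asymptotic}.
\end{proof}

\begin{corollary}
In the grand canonical ensemble, as $L\to\infty$, the mean number of rods per
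unit length and the mean energy per unit length converge respectively to
$$
\int_0^\infty \sigma(y)\,dy \qquad\text{and}\qquad \int_0^\infty \bigl(
y-\beta^{-1} \bigr) \sigma(y)\,dy ,
$$
where $\sigma$ is the solution of \eqref{linear}. The probability that no rod
covers the point $L/2$ converges to $1/\det(1+K)$.
\end{corollary}
\begin{proof}
The functions $L^{-1}\log\Xi(L)$ are convex in $\log z$ and in $\beta$, and
they converge to the differentiable function $p$. Their derivatives therefore
converge to those of $p$, which are given by \eqref{derivatives}. The
probability in question equals $\Xi(L/2)^2/\Xi(L)$.
\end{proof}

\appendix

\section{The barometric equation and the Toda lattice}

In this appendix, we put \eqref{baro} in differential form, and prove the
second formula for $p$ in \eqref{main}. The first flow $\delta$ of the Toda
lattice acts on a pair of functions $(q,v)$ by
\begin{align*}
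\delta q(y) &= q(y) \bigl( v(y+1)-v(y) \bigr) , &
\delta v(y) &= q(y)-q(y-1) .
\end{align*}
It commutes with $\p=d/dy$, and with the Galilean symmetry which adds a
constant to $v$. The barometric equation describes a configuration which is
fixed by a combination of these three symmetries. (For other reductions of
the Toda lattice to delay equations, see Joshi \cite{Jos}.)

\begin{proposition}
Let $q=-\rho$ and $v(y)=\beta y+\int_{y-1}^y\rho(t)\,dt$. For $y>0$ and
$y\ne1$, we have
\begin{align*}
(\p+\delta)q &= 0 , & (\p+\delta)v &= \beta .
\end{align*}
For $y\ge0$, we have
\begin{equation} \label{hydrostatic}
\rho(y) + \iint_{s<y<t<s+1} \rho(s)\rho(t)\,ds\,dt = \beta \int_y^\infty
\rho(t)\,dt .
\end{equation}
In particular, $\rho(0)=\beta p$.
\end{proposition}
\begin{proof}
Taking the logarithmic derivative of \eqref{baro}, we see that
$$
- \frac{\rho'(y)}{\rho(y)} = \beta + \int_y^{y+1} \rho(t)\,dt - \int_{y-1}^y
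\rho(t)\,dt = v(y+1)-v(y) .
$$
This is the equation for $q$. The equation for $v$ follows from its
definition. The same formula shows that the two sides of \eqref{hydrostatic}
have equal derivatives, and both tend to $0$ as $y\to\infty$. At $y=0$, the
double integral vanishes.
\end{proof}

By this proposition, $p=z\exp\bigl(-\int V\rho\,dy\bigr)$. Since
$0\le\int(1-V)\rho\,dy\le\int y\zeta\,dy=z/\beta$, it follows that
$$
z \le p\,e^p \le z\,e^{z/\beta} .
$$
In the limit $\beta\to\infty$ at fixed $z$, we recover the equation of state
$pe^p=z$ of hard rods.

\end{document}
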